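# Topological rigidity of tropical varieties via geometric tropicalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we recover the tropicalization of a schön variety from its topology, in arbitrary dimension. More precisely, we show that a proper homotopy equivalence between two such varieties with finite stabilizers matches their maximal tropical cones, with multiplicities, up to reversing some rays. When the tropical fan has no opposite rays, or more generally no antipodal walls, the two weighted fans differ by a single linear involution. For rational varieties this involution is $\pm1$, unless the variety is isogenous to a product. The results apply to generic parameterizations in tropical implicitization, and to a dense open subset of every complex variety.

## 1. Introduction

The tropicalization of a subvariety $X$ of a complex torus is a weighted fan that records how $X$ goes to infinity. It determines the degrees of all monomial projections of $X$, and the Newton polytope when $X$ is a hypersurface. Hacking, Keel and Tevelev [HKT] computed its support from the boundary of a compactification $\overline X$. Cueto [Cu] expressed its weights as intersection numbers of boundary divisors and applied this to implicitization, continuing [ST, STY]. Her paper ends with the hope that topological methods can predict the answer. This raises a basic question: *is the tropicalization determined by the topology of $X$?*

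The question has a natural intrinsic form. The valuation of a boundary divisor $E$ is the image of a homology class, namely the meridian $\gamma_E\in H_1(X)$. If we place the vertices of the boundary complex at the meridians, we obtain a weighted fan $\mathcal T_HX$ in $H_1(X,\mathbb R)$. The usual tropicalization is a linear image of it. The difficulty is that a homeomorphism of open varieties need not extend to their compactifications.

For surfaces, the link at infinity is a graph manifold, and the work of Waldhausen [Wa] and Neumann [Ne] recovers the boundary graph from it. Jiang and Yau [JY] studied line arrangements in this way. In dimension at least three, the fundamental group at infinity equals $\pi_1(X)$ and is often abelian, so these methods do not apply. Nor should one expect intersection numbers to be topological in general: counterexamples to Zariski's multiplicity question have recently been announced [OA].

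We treat the question in all dimensions for *schön* varieties in the sense of Tevelev [Te]. This class contains nondegenerate complete intersections, complements of essential hyperplane arrangements, and a dense open subset of every variety [LQ]. The following statement combines Theorems 3.1 and 4.1 with Corollary 5.1.

**Theorem.** *Let $X$ and $X'$ be schön subvarieties of two tori, both with finite stabilizer. Let $h\colon X\to X'$ be a homeomorphism, or just a proper homotopy equivalence.*

1. *The fans $\mathcal T_HX$ and $\mathcal T_HX'$ are sums of pointed cones, which $h_*$ matches bijectively up to reversing some extreme rays.*
2. *If $X$ has no antipodal walls, then $\mathcal T_HX'=h_*\iota(\mathcal T_HX)$ for a linear involution $\iota$.*
3. *If, in addition, $X$ is rational and not isogenous to a product, then $\iota=\pm1$.*

We assume no relation between the two tori. The hypothesis in (2) concerns $X$ alone, and it holds whenever the tropical fan has no pair of opposite rays. We do not know whether it can be dropped. The involution cannot be dropped, because one can conjugate a single factor of a product.

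In Section 2 we group the maximal cones into convex *cells*, which meet along *walls*. Each cell carries a torus class in the middle homology of $X$, and each wall gives a relation among these classes. We control the relations by vanishing theorems on partial compactifications, an idea used for the homology of tropical links in [Ha, HSWW].

In Section 3 we recover the cells from the leading pole of a twisted intersection form. Localization formulas for such forms are known [CM, KY, MH], and Lam [La] identified them with Laplace transforms of Bergman fans in the case of arrangements. We use them in the opposite direction, to reconstruct the cones.

In Section 4 we show that the signs attached to different cells fit together. The tools are the uniqueness of orthogonal bases in definite lattices and the Hodge index theorem. Section 5 contains the application to implicitization, some examples, and open questions.

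## 2. Geometric tropicalization in homology

In this section we define the fan $\mathcal T_HX$, divide it into cells, and study the associated homology classes.

**Notation 2.1.** Let $\mathbb T$ be a complex torus with cocharacter lattice $\Lambda$. Let $X\subset\mathbb T$ be a closed irreducible subvariety of dimension $d\ge1$. We assume that $X$ is *schön*: there is a complete unimodular fan $\Sigma$ such that the closure $\overline X$ in its toric variety is smooth and meets all orbits transversally. This property survives refinement [Te], so we take $\Sigma$ projective. The boundary $\overline X\smallsetminus X$ has simple normal crossings.

A *stratum over* $\tau\in\Sigma$ is a connected component of the intersection of $\overline X$ with the orbit of $\tau$. It is a schön subvariety of that orbit. We call the strata of dimensions $0,1,2$ *points*, *curves* and *surfaces*. We write $\sigma_p\in\Sigma$ for the cone of a point $p$.

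Put $N=H_1(X,\mathbb Z)/\text{torsion}$ and $H=H_d(X,\mathbb Z)$. Since $X$ is affine, it has the homotopy type of a finite complex of dimension at most $d$. In particular, $H$ is free. By the Gysin sequence, the rational relations among the meridians of the boundary components $E$ are precisely
$$\sum_E (E\cdot z)\,\gamma_E=0,\qquad z\in H_2(\overline X,\mathbb Q).\tag{1}$$

**Definition 2.2.** The weighted fan $\mathcal T_HX$ in $N_{\mathbb R}$ is the sum, over all points $p$, of the cones spanned by $\{\gamma_E:p\in E\}$. We consider such sums up to subdivision.

The map $N\to\Lambda$ sends $\gamma_E$ to the primitive generator of the ray of $E$. By [Cu, Theorem 2.5], it sends $\mathcal T_HX$ to the weighted tropicalization $\mathcal TX$.

**Definition 2.3.** A curve is *trivial* if it is a coset of a subtorus of its orbit, and *essential* otherwise. A *cell* is an equivalence class of points, two points being equivalent if a chain of trivial curves joins them.

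Each point $p$ has a small real $d$-torus $T_p\subset X$ around it, namely the product of its $d$ meridians.

**Lemma 2.4.** *Let $t$ be a cell.*

* (a) *The cones $\sigma_p$, $p\in t$, are distinct and span the same subspace $V$. Their union $|t|$ is convex.*
* (b) *$X$ is invariant under the one-parameter subgroup $u\in\Lambda$ if and only if $\mathbb Ru\subset|t|$.*
* (c) *The tori $T_p$, $p\in t$, parameterized by $V/(V\cap\Lambda)$, are homotopic in $X$.*

*Proof.* Fix $p\in t$ and let $V$ be the span of $\sigma_p$. Choose a splitting $\mathbb T=\mathbb T_V\times\mathbb T'$ with coordinates $(z,y)$. By transversality, $X$ is a graph near $p$:
$$y=y_p\exp \ell(z),\qquad \ell(z)=\sum_{m\in\mathcal A}c_mz^m,\qquad c_m\ne0,\quad \mathcal A\subset\sigma_p^\vee\smallsetminus\{0\}.$$
The stratum through $p$ over a face $\tau$ of $\sigma_p$ is described by the terms with $m\in\tau^\perp$.

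Let $C$ be a trivial curve through $p$. Then $y$ is constant on $C$, and the second point $p'$ of $\overline C$ has its cone in $V$. Along $\overline C$, the variety $X$ is a graph over $z$. So the graphs at $p$ and $p'$ continue each other over a connected Reinhardt domain on which $y$ stays near $y_p$. Laurent expansions on such a domain are unique. Hence all points of $t$ have the same $y_p$ and $\ell$. This proves (c), the first sentence of (a), and the inclusion $|t|\subset\mathcal A^\vee$.

Conversely, join a generic vector of $\sigma_p$ to a generic vector of $\mathcal A^\vee$. Every $m\in\mathcal A$ is positive on this segment. If the segment leaves $\sigma_p$ through the facet $\tau$, then $\mathcal A\cap\tau^\perp=\emptyset$. The corresponding curve is therefore trivial, and it leads to another point of $t$. Repeating this step gives $|t|=\mathcal A^\vee$.

Finally, $X$ is irreducible, so it is invariant under $u$ exactly when the graph is. Since $\ell$ has no constant term, this means that $u\in V$ and $\mathcal A\subset u^\perp$. ∎

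**Lemma 2.5.** *Let $C$ be an essential curve over $\tau_0$, and let $W$ be the span of $\tau_0$.*

* (a) *Modulo $W$, the cones of the points of $\overline C$ have at least three different directions, and these do not lie on one line.*
* (b) *These points lie in distinct cells $t_1,\dots,t_k$, and the cones $|t_i|$ have a common facet $\tau\supset\tau_0$.*
* (c) *Over every $(d-1)$-dimensional cone of $\Sigma$ in $\tau$ there is an essential curve whose closure meets exactly the same cells.*

*Proof.* The primitive directions sum to zero. If they lay on a line, the characters vanishing on that line would be constant on $C$, and $C$ would be trivial. This gives (a).

By the previous proof, $\tau_0$ does not meet the interior of $|t_i|$. So it lies in a facet $\tau_i=|t_i|\cap W$. Two points of $\overline C$ in one cell would have their cones on opposite sides of $\tau_0$, so the cells are distinct.

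Join a generic vector of $\tau_0$ to a generic vector of $\tau_1$. Suppose the segment leaves $\tau_0$ through a facet $\varphi_0$ and enters $\tau_0'\in\Sigma$. Let $S$ be the surface over $\varphi_0$ with $C\subset\overline S$. An exponent of the series of $t_1$ that vanishes on $\varphi_0$ is nonnegative on $\tau_1$ and zero at a relative interior point. It therefore vanishes on $W$. Hence $S$ is invariant in the direction $W/\langle\varphi_0\rangle$, and $S\cong\mathbb C^*\times C$.

It follows that $\overline S$ contains exactly one curve $C'$ over $\tau_0'$, and that $C'$ is essential. By Lemma 2.4, every cell of $S$ is a half-plane bounded by $W/\langle\varphi_0\rangle$, so it meets both $\overline C$ and $\overline{C'}$. Each cell of $S$ lies in a cell of $X$. Thus $\overline C$ and $\overline{C'}$ meet the same cells of $X$. Continuing along the segment proves (c) and gives $\tau_1\subset\tau_i$ for all $i$. By symmetry, the $\tau_i$ coincide. ∎

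From now on, $X$ has finite stabilizer in $\mathbb T$. This holds, for instance, if $\chi(X)\neq0$. All cones $|t|$ are then pointed.

By Lemma 2.4(c), the cone $|t|$ lifts linearly to a pointed cone $\sigma_t\subset N_{\mathbb R}$ spanned by meridians, and
$$\mathcal T_HX=\sum_t\sigma_t.$$
Let $V_t$ be the span of $\sigma_t$. The meridians at any point of $t$ form a basis of $N\cap V_t$. We orient every rational subspace of $N_{\mathbb R}$ once and for all. This orients the tori of $t$, and we write $T_t\in H$ for their common class.

A *wall* $a$ is a set of cells $\{t_1,\dots,t_k\}$ as in Lemma 2.5. We write $\tau_a\subset N_{\mathbb R}$ for the common facet of their cones and $W_a$ for its span. Each facet of each cell belongs to exactly one wall containing that cell. For $t\in a$, let $s(t,a)=\pm1$ be the sign in $V_t$ of a positive basis of $W_a$ followed by an interior vector of $\sigma_t$.

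**Definition 2.6.** A *flip* of a pointed cone $\sigma$ is a linear automorphism $\iota$ of its span that multiplies each extreme ray by $\pm1$. We also call $\iota\sigma$ a flip of $\sigma$. The flips of a cone form its *class*.

Thus a flip corresponds to a decomposition $\sigma=\sigma_+\oplus\sigma_-$, and $\iota\sigma=\sigma_+\oplus(-\sigma_-)$. The map $\iota$ is determined by $\sigma$ and $\iota\sigma$.

In each class $c$ of $d$-dimensional cones, fix a representative $\sigma_c$. We write $t\in c$ if $\sigma_t\in c$. In that case $\varepsilon_t=\pm1$ denotes the determinant of the flip from $\sigma_c$ to $\sigma_t$.

**Definition 2.7.** The *profile* of a wall $a$ is the vector $P(a)$ with coordinates
$$P_c(a)=\sum_{t\in a\cap c}\varepsilon_t .$$
Two walls $a,b$, possibly equal, are *antipodal* if $\tau_b$ is a flip of $\tau_a$ and $P(a)=-\lambda P(b)$ for some $\lambda>0$.

If $a$ and $b$ are antipodal, then *every* cell of $a\cup b$ is related to another by a flip of determinant $-1$. In particular, the cones $|t|$ then have a pair of opposite extreme rays.

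Let $H_c\subset H$ be the subgroup generated by the $T_t$ with $t\in c$. For a wall $a$, put
$$r_a=\sum_{t\in a}s(t,a)\,T_t\ \in\ \bigoplus_cH_c .$$

**Lemma 2.8.**

* (a) *The classes $T_t$, $t\in c$, are linearly independent, and $H_c$ is saturated in $H$.*
* (b) *Let $\mathfrak w$ be a class of $(d-1)$-dimensional cones. Let $K_{\mathfrak w}$ be the kernel of $\bigoplus H_c\to H$, where the sum runs over the classes $c$ with a facet in $\mathfrak w$. Then the $r_a$ with $\tau_a\in\mathfrak w$ form a $\mathbb Z$-basis of $K_{\mathfrak w}$.*

*Proof.* We take coefficients in an arbitrary field $k$.

Let $S$ be a stratum of dimension $e$, and let $u$ be a primitive cocharacter of its orbit under which $S$ is not invariant. Let $S^+$ be the union of $S$ and its boundary strata over those of $\pm u$ that are rays of the star fan. We claim that $H_{e+1}(S^+,k)=0$.

If at most one ray occurs, then $S^+$ is affine. Otherwise $S^+$ is closed in $\mathbb P^1\times\mathbb T'$ for a torus $\mathbb T'$. The projection $\pi\colon S^+\to\mathbb T'$ is proper, and its fibers are finite or equal to $\mathbb P^1$. Since $S$ is not invariant, the fibers $\mathbb P^1$ lie over a set of dimension at most $e-2$. Artin's theorem says that a constructible sheaf on an affine variety has no cohomology above the dimension of its support. Applying it to $\pi_*k$ and $R^2\pi_*k$ proves the claim. By the Gysin sequence, the tube map
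$$H_{e-1}(S^+\smallsetminus S,k)\longrightarrow H_e(S,k)\tag{2}$$
is therefore injective.

Put $j=d$ in case (a) and $j=d-1$ in case (b). Choose a complete flag of faces of a cone in $c$, respectively in $\mathfrak w$. Let $U_1\subset\dots\subset U_j$ be the images of their spans in $\Lambda_{\mathbb R}$.

For each cell $t$ under consideration, $|t|$ has faces $\varphi_i$ spanning $U_i$. There is a unique chain of cones $\varphi_1^0\subset\dots\subset\varphi_j^0$ of $\Sigma$ with $\varphi_i^0\subset\varphi_i$ and $\dim\varphi_i^0=i$. There is also a unique point of $t$ whose cone contains $\varphi_j^0$. Let $X=S_0,S_1,\dots,S_j$ be the strata through this point over these cones.

The cell of $S_i$ through this point has its cone inside the pointed cone $|t|/U_i$. By Lemma 2.4(b), $S_i$ is not invariant in the direction $U_{i+1}/U_i$, so (2) applies to it. As $t$ varies, these strata form a tree, because $S_{i+1}$ and $U_i$ determine $S_i$. Composing the maps (2), we obtain an injection
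$$\bigoplus_{S_j}H_{d-j}(S_j,k)\hookrightarrow H_d(X,k).$$

For $j=d$, this says that the $T_t$ are independent over every field, which proves (a).

For $j=d-1$, the sum contains one curve for each wall $a$ with $\tau_a\in\mathfrak w$. The loops around the punctures of this curve map to the classes $s(t,a)T_t$, $t\in a$, up to a common sign. The only relation among these loops is that their sum vanishes. This proves (b). ∎

## 3. Topological invariance of the cells

In this section and the next, $X'$ is a second schön variety with finite stabilizer, and $h\colon X\to X'$ is a proper homotopy equivalence. Compactly supported cohomology shows that $\dim X'=d$ and that $h$ has a degree $o=\pm1$. We use $h_*$ to identify the groups $N$ and $H$ of the two varieties.

Primed letters refer to $X'$, with one convention: for $t'\in c$, we let $\varepsilon_{t'}$ be *$o$ times* the determinant of the flip from $\sigma_c$ to $\sigma_{t'}$. Our first main result needs no hypothesis on the walls.

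**Theorem 3.1.** *For every class $c$ we have $H_c=H'_c$ and*
$$\sum_{t\in c}\varepsilon_t\,T_t\otimes T_t=\sum_{t'\in c}\varepsilon_{t'}\,T_{t'}\otimes T_{t'}.\tag{3}$$
*In particular, there is a bijection $t\mapsto t'$ between the cells of $X$ and of $X'$ such that $\sigma_{t'}$ is obtained from $\sigma_t$ by a flip of determinant $o$.*

Let $\sigma$ be a pointed rational cone spanning $V$. Its *Laplace transform* is
$$L(\sigma)(\xi)=\int_\sigma e^{-\xi(v)}\,dv,$$
where the measure is normalized by $N\cap V$. This is a nonzero rational function of $\xi$, and it is additive under subdivision. For a unimodular cone with generators $\gamma_i$ it equals $\prod_i\xi(\gamma_i)^{-1}$.

*Proof.* We use Lemmas 3.2–3.5 below. Fix a rational subspace $V\subset N_{\mathbb R}$ of dimension $d$. Let $R=\mathbb Q[N/(N\cap V)]$, let $F$ be its fraction field, and let $\rho\colon N\to F^*$ be the tautological character. It is trivial on the meridians of a cell $t$ exactly when $V_t=V$.

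The pairing in Lemma 3.2 is defined by cup product and integration, so $h$ preserves it up to the factor $o$. Adding the contributions of the points in each cell, we obtain
$$\sum_{V_t=V}L(\sigma_t)\,\alpha(T_t)\beta(T_t)=o\sum_{V_{t'}=V}L(\sigma_{t'})\,\alpha(T_{t'})\beta(T_{t'})$$
for all $\alpha\in H^d(X,F_\rho)$ and $\beta\in H^d(X,F_{\rho^{-1}})$. This holds for all integral $\xi$ outside finitely many hyperplanes, so it is an identity of rational functions.

By Lemma 3.3, we may apply Lemma 3.5 to this identity. By Lemma 3.4, it then splits according to classes:
$$\sum_{t\in c}\varepsilon_t\,\alpha(T_t)\beta(T_t)=\sum_{t'\in c}\varepsilon_{t'}\,\alpha(T_{t'})\beta(T_{t'}).$$
Now take $\alpha,\beta$ with coefficients in $R$ and apply the augmentation $R\to\mathbb Q$. Cohomology vanishes in degree $d+1$, so every class in $H^d(X,\mathbb Q)$ arises in this way. This proves (3).

By Lemma 2.8(a), $H_c$ and $H'_c$ are saturated, and (3) shows that they have the same rational span. So they are equal. The bijection follows from Sylvester's law of inertia. ∎

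The first lemma is a Betti version of the residue formulas in [CM, MH]. We include a proof because we need arbitrary cohomology classes.

Let $F$ be a field of characteristic zero and let $\rho\colon N\to F^*$ be a character. Let $\xi\colon N\to\mathbb Z$ be a homomorphism that is nonzero on all meridians. Put $O=F[q]_{(q)}$, and let $\mathcal L$ be the rank one $O$-local system with monodromy $\rho(\gamma)(1+q)^{\xi(\gamma)}$. No meridian acts trivially. Hence $H^d_c(X,\mathcal L)\to H^d(X,\mathcal L)$ becomes an isomorphism after inverting $q$. Cup product and integration then give a pairing
$$\langle\ ,\ \rangle\colon H^d(X,\mathcal L)\times H^d(X,\mathcal L^{-1})\to F(q).$$

**Lemma 3.2.** *Any classes $\alpha\in H^d(X,F_\rho)$ and $\beta\in H^d(X,F_{\rho^{-1}})$ lift to classes $\tilde\alpha,\tilde\beta$ with coefficients in $\mathcal L^{\pm1}$. For all such lifts,*
$$q^d\langle\tilde\alpha,\tilde\beta\rangle\big|_{q=0}=\pm\sum_p\frac{\alpha(T_p)\,\beta(T_p)}{\prod_{E\ni p}\xi(\gamma_E)}.$$
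*The sum runs over the points at which $\rho$ is trivial on all $d$ meridians, and the sign depends only on $d$.*

*Proof.* Lifts exist because cohomology vanishes in degree $d+1$.

Let $j\colon X\to\overline X$ be the inclusion and put $\mathcal K=Rj_*\mathcal L\otimes^LRj_*\mathcal L^{-1}$. For an open set $B\subset\overline X$, put $G(B)=H_c^{2d}(B,\mathcal K)$. The map $j_!O\to\mathcal K$ is an isomorphism after inverting $q$. So integration extends to maps $\int\colon G(B)\to F(q)$, compatible with inclusions, and $\langle\tilde\alpha,\tilde\beta\rangle=\int\tilde\alpha\otimes\tilde\beta$.

On a stratum of codimension $k$, the complex $\mathcal K$ has cohomology in degrees at most $2k$. Hence $H_c^{i}(B,\mathcal K)=0$ for $i>2d$. By Mayer–Vietoris, $G(\overline X)$ is generated by the images of the $G(B)$ for any finite cover by coordinate polydiscs. We choose the cover so that each point $p$ lies in only one polydisc.

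Consider first a disc with one puncture and monodromy $\mu$. The stalk of $Rj_*\mathcal L$ at the puncture is the cochain complex of a circle,
$$C_\mu=[\,Oe_0\xrightarrow{\ \mu-1\ }Oe_1\,].$$
The complex $R\Gamma_c(B,\mathcal K)$ is the fiber of the cup product $C_\mu\otimes C_{\mu^{-1}}\to C_1$. So $G(B)$ is generated by $x=e_1\otimes e_1$ and the class $y$ with $\int y=1$. The differential of $e_0\otimes e_1$ gives $(\mu-1)x=\pm y$. Therefore
$$G(B)=O\,x,\qquad \int x=\pm\frac1{\mu-1}.$$
If $\rho(\gamma)\ne1$, then $\mu-1$ is a unit. Otherwise $\mu-1\equiv\xi(\gamma)q$ modulo $q^2$.

By the Künneth formula, $q^d\int$ is regular on every polydisc. It vanishes at $q=0$, except on the polydiscs around the points $p$ in the statement. On such a polydisc, $G(B)$ is generated by $x^{\otimes d}$, and the value of $q^d\int x^{\otimes d}$ at $q=0$ is $\pm\prod\xi(\gamma_E)^{-1}$. The coefficient of this generator modulo $q$ can be read in the stalk $\mathcal H^{2d}(\mathcal K)_p=F$. For $\tilde\alpha\otimes\tilde\beta$ it is $\pm\alpha(T_p)\beta(T_p)$. ∎

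**Lemma 3.3.** *Let $V,F,\rho$ be as in the proof of Theorem 3.1. The functionals $\alpha\mapsto\alpha(T_t)$ with $V_t=V$ are linearly independent on $H^d(X,F_{\rho})$, and also on $H^d(X,F_{\rho^{-1}})$.*

*Proof.* Cohomology in degree $d$ commutes with specialization of $R$, and ranks can only drop under specialization. So it suffices to prove independence for one complex character $\chi$ of $N/(N\cap V)$. We choose $\chi$ unitary and nontrivial on every meridian outside $V$.

The weight spectral sequence of a unitary local system on $X$ degenerates at $E_2$ [Ti]. In top weight, this says that the sequence
$$H^d(X,\mathbb C_\chi)\longrightarrow\bigoplus_p\mathbb C\longrightarrow\bigoplus_C\mathbb C$$
is exact. Here $p$ and $C$ run over the points and curves on whose tubes in $X$ the character is trivial. The first map takes periods over the $T_p$. The second takes signed sums over the punctures of each curve.

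The points that occur are those of the cells with $V_t=V$. By Lemma 2.5(a), no essential curve occurs. The trivial curves impose only that the periods within each cell agree. Hence the periods $\alpha(T_t)$ can be prescribed freely. ∎

**Lemma 3.4.** *Two pointed cones spanning $V$ have proportional Laplace transforms if and only if they are flips of each other. Moreover, $L(\iota\sigma)=\det(\iota)L(\sigma)$.*

*Proof.* If $\sigma=\sigma_+\oplus\sigma_-$, then $L(\sigma)$ is a constant times $L(\sigma_+)L(\sigma_-)$. This gives the formula.

For the converse, triangulate $\sigma$ without new rays. We see that the poles of $L(\sigma)$ are simple and lie on the hyperplanes $u^\perp$ of the extreme rays $u$. The residue along $u^\perp$ is $L(\sigma/u)\neq0$. By induction on the dimension, $L(\sigma)$ up to a scalar determines the spans of all faces of $\sigma$.

Suppose now that $L(\sigma')$ is proportional to $L(\sigma)$. Let $\sigma$ have extreme rays $u_i$ and facet inequalities $m_j\ge0$. Then $\sigma'$ has rays $e_iu_i$ and inequalities $f_jm_j\ge0$ for some signs $e_i,f_j$. Whenever $m_j(u_i)\ne0$, we must have $e_i=f_j$.

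Let $V_\pm$ be the span of the $u_i$ with $e_i=\pm1$. Every $m_j$ vanishes on $V_+$ or on $V_-$. Since $\sigma$ is pointed, $V_+\cap V_-=0$. So $\sigma'$ is a flip of $\sigma$. ∎

**Lemma 3.5.** *Over an infinite field, suppose that*
$$\sum_i\lambda_i\otimes a_i\otimes b_i=\sum_j\lambda'_j\otimes a'_j\otimes b'_j ,$$
*where the vectors $\lambda_i,\lambda'_j$ are nonzero and each of the families $(a_i),(b_i),(a'_j),(b'_j)$ is linearly independent. Fix a line, and keep only the terms whose first factor lies on it. Then the two partial sums agree, and the $a_i$ and $a'_j$ that occur in them span the same space.*

*Proof.* Apply a generic functional to the first factor. This shows that the two sides have the same number of terms, and that $a'_j=\sum_i A_{ij}a_i$ and $b'_j=\sum_i B_{ij}b_i$ for invertible matrices $A,B$. The hypothesis becomes $\lambda_i(B^{-1})_{ji}=A_{ij}\lambda'_j$. So $A$ and $B$ are block diagonal with respect to the lines spanned by the first factors. ∎

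## 4. Topological invariance of the tropical fan

Theorem 3.1 treats each cell separately. We now show that the flips come from one linear map.

**Theorem 4.1.** *Suppose that $X$ has no antipodal walls. Then the span of the meridians in $N_{\mathbb Q}$ has a linear involution $\iota$ such that the multisets $\{\iota\sigma_t\}$ and $\{\sigma_{t'}\}$ coincide. In particular,*
$$\mathcal T_HX'=\iota(\mathcal T_HX).$$
*The map $\iota$ restricts to a flip of each $\sigma_t$, and its $(-1)$-eigenspace in $V_t$ has dimension independent of $t$.*

*Proof.* For $d=1$, Theorem 3.1 gives $\iota=o$. Assume $d\ge2$. Lemmas 4.2 and 4.3 below provide:

* a bijection $a\mapsto a'$ of walls, together with flips $\iota_a$ such that $\tau_{a'}=\iota_a\tau_a$;
* a flip $\iota_t$ of each $\sigma_t$, of determinant $o$, that restricts to $\iota_a$ whenever $t\in a$.

We glue these maps.

Any two points in the closure of a stratum are joined by a chain of curves in that closure. This follows by induction on the dimension, since an affine variety of dimension at least two has connected boundary. So for a boundary component $E$, the vector $\gamma'_E=\iota_t(\gamma_E)$ is the same for all cells $t$ with a point on $E$. Two flips $\iota_t$ that agree on a wall and have the same determinant have the same eigenvalues. So the $(-1)$-eigenspaces of all the $\iota_t$ have the same dimension.

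For every curve $C$ we have
$$\sum_E(E\cdot\overline C)\,\gamma'_E=0.$$
For trivial $C$ this is the image of (1) under $\iota_t$. For essential $C$ it follows from (1) and Lemma 4.4. Hence, for each $m\in N_{\mathbb Q}^\vee$, the divisor $Z=\sum_E m(\gamma'_E)E$ has degree zero on the closures of all curves.

A product of $d-1$ boundary divisors is equivalent to a combination of such closures. Indeed, by unimodularity we can move a boundary divisor off any stratum by adding the divisor of a character. Choose an ample divisor $A$ supported on the boundary. Then
$$Z\cdot A^{d-1}=Z^2\cdot A^{d-2}=0.$$
By the Hodge index theorem, $Z$ vanishes in $H^2(\overline X,\mathbb Q)$. So the vectors $\gamma'_E$ satisfy all the relations (1). Therefore $\gamma_E\mapsto\gamma'_E$ extends to a linear map $\iota$. It restricts to $\iota_t$ on each $V_t$, so it is an involution.

It remains to compare multiplicities. Let $\sigma\in c$ be the cone of a cell, and choose two of its facets. The number of cells with cone $\sigma$ is $\sum|a\cap b\cap c|$, where $a$ and $b$ run over the walls on these two facets. By Lemma 4.3(a), this equals the number of cells of $X'$ with cone $\iota\sigma$. By Theorem 3.1, $X'$ has no other cells. ∎

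**Lemma 4.2.** *There is a bijection $a\mapsto a'$ between the walls of $X$ and of $X'$ such that $\tau_{a'}$ is a flip $\iota_a\tau_a$, the profiles agree, and $r_{a'}=\eta_ar_a$ with $\eta_a=\pm1$.*

*Proof.* The inverse of the tensor (3) is a bilinear form $\langle\ ,\ \rangle_c$ on $H_c$. Both $\{T_t\}$ and $\{T_{t'}\}$ are orthogonal bases for it, with norms $\varepsilon_t$ and $\varepsilon_{t'}$.

By Theorem 3.1, the lattice $K_{\mathfrak w}$ is the same for both varieties. Projecting to the summands $H_c$ equips it with the vector-valued form $(\langle\ ,\ \rangle_c)_c$. Two different walls with the same span share no cell. So by Lemma 2.8(b), the $r_a$ form an orthogonal basis of $K_{\mathfrak w}$, with norms $P(a)$. The same holds for the $r_{a'}$.

The hypothesis with $a=b$ says that no $P(a)$ is zero. Apply Lemma 3.5 to the dual bases, omitting any terms with $P(a')=0$. Counting terms shows that none were omitted. The lemma splits $K_{\mathfrak w}$ into summands, one for each line of profiles, and each summand is spanned by a part of either basis.

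Since $X$ has no antipodal walls, the $P(a)$ on one line are positive multiples of each other. So each summand is a positive definite lattice. An orthogonal $\mathbb Z$-basis of such a lattice is unique up to order and signs (compare [Kn]). Indeed, its members and their negatives are exactly the nonzero vectors that cannot be written as $x+y$ with $x,y\neq0$ and $\langle x,y\rangle\ge0$. ∎

**Lemma 4.3.**

* (a) *If $W_a\ne W_b$, then $|a\cap b\cap c|=|a'\cap b'\cap c|$ for every class $c$.*
* (b) *Each $\sigma_t$ has a flip $\iota_t$ that restricts to $\iota_a$ for all walls $a\ni t$.*
* (c) *$\det\iota_t=o$.*

*Proof.* A flip that preserves two different facets is the identity. So all cells of $a\cap b\cap c$ have the same cone. If $t$ is one of them, then
$$\langle r_a,r_b\rangle_c=|a\cap b\cap c|\;\varepsilon_t\,s(t,a)\,s(t,b).\tag{4}$$
If there is none, the left side is zero. The same holds on $X'$, and taking absolute values gives (a).

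Let $a\neq b$ be walls containing $t$. By (a), some cell of $a'\cap b'$ has cone $\iota^{ab}\sigma_t$ for a flip $\iota^{ab}$. This flip restricts to $\iota_a$ and to $\iota_b$.

Let $e$ be a third wall of $t$, and suppose that $\iota^{ab}\ne\iota^{ae}$. These two flips agree on $W_a$. Hence $\sigma_t=\tau_a\oplus\mathbb R_{\ge0}u$, and they differ on $u$. But then $u\in\tau_b\cap\tau_e$, so
$$\iota^{ab}u=\iota_bu=\iota^{be}u=\iota_eu=\iota^{ae}u.$$
This is a contradiction. So $\iota^{ab}$ does not depend on the pair, which proves (b).

For (c), let $t\in a$ and $t'\in a'$ be any cells with $\sigma_{t'}=\iota\sigma_t$ for a flip $\iota$. Then $\iota$ restricts to $\iota_a$, and
$$\varepsilon_{t'}=o\det(\iota)\,\varepsilon_t,\qquad s(t',a')=\det(\iota)\det(\iota_a)\,s(t,a).\tag{5}$$

We first compute $\eta_a$. Choose $c$ with $P_c(a)\ne0$. The cells of $a\cap c$ have at most two cones, and these are exchanged by a reflection fixing $W_a$. So $\varepsilon_t\,s(t,a)$ has a constant value $\kappa$ on $a\cap c$.

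The natural map $H\to\bigwedge^dN$ sends $T_t$ to the positive generator of $\bigwedge^d(N\cap V_t)$. It therefore sends the $c$-component of $r_a$ to $\kappa P_c(a)$ times this generator. By (5), the corresponding constant for $a'$ is $o\det(\iota_a)\kappa$. Hence $\eta_a=o\det\iota_a$.

Now let $t$ be any cell, let $c$ be its class, and let $a\neq b$ be two of its walls. By (4) and (5),
$$\langle r_{a'},r_{b'}\rangle_c=o\det(\iota_t)\det(\iota_a)\det(\iota_b)\,\langle r_a,r_b\rangle_c\neq0.$$
The factor on the right must equal $\eta_a\eta_b=\det(\iota_a)\det(\iota_b)$. This proves (c). ∎

**Lemma 4.4.** *Let $C$ be an essential curve with wall $a$. For $t\in a$, let $x_t$ be the meridian of the divisor transverse to $\overline C$ at its point in $t$. Then $\sum_t x_t\in W_a$, and*
$$\sum_{t\in a}\iota_t(x_t)=\iota_a\Big(\sum_{t\in a}x_t\Big).$$

*Proof.* The first claim follows from (1). For the second, we begin with a statement about surfaces.

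Fix a facet $\varphi$ of $\tau_a$, with span $U$. Form the graph whose vertices are the walls with facet $\varphi$ and whose edges are the cells with face $\varphi$. Let $\Gamma$ be the connected component of $a$. For a vertex $b$, let $u_b$ be the primitive generator of the ray $\tau_b/U$ in $N/(N\cap U)$.

Choose a $(d-2)$-dimensional cone of $\Sigma$ in the image of $\varphi$. Over the cones containing it, each vertex $b$ has exactly one essential curve $C_b$, by Lemma 2.5(c). Each edge gives a chain of trivial curves, possibly empty, that joins two of them. All these curves lie in the closure $\overline S$ of one surface.

Let $f_b$ be the function that is linear on the cone of each edge modulo $U$, and equals $1$ at the vertex $b$ and $0$ at the other vertices. Let $D_b$ be the $\mathbb Q$-divisor on $\overline S$ in which each of our curves appears with the value of $f_b$ on its meridian. By (1), $D_b$ has degree zero on the trivial curves. The matrix $B_{be}=D_b\cdot D_e$ therefore satisfies
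$$B_{be}=\sum_{t\in b\cap e}\frac1{|\det(u_b,u_e)|}\quad(b\ne e),\qquad\sum_eB_{be}\,u_e=0.\tag{6}$$
Here the determinant is taken in $(N\cap V_t)/(N\cap U)$, and the second identity is again (1). By the Hodge index theorem on $\overline S$, the matrix $B$ has at most one positive eigenvalue.

By Lemma 4.3, all flips attached to $\Gamma$ agree on $U$. The map $b\mapsto b'$ identifies $\Gamma$ with the analogous graph for $X'$, and it preserves the off-diagonal entries in (6). We have $u_{b'}=\nu_bu_b$ for some signs $\nu_b$. By Lemma 4.3(c), the product $\nu_b\nu_e$ is the same on all edges.

*Claim: if this product is $-1$, then $B_{aa}=0$.*

In this case $\nu$ is a bipartition of $\Gamma$. By (6), the matrix of $X'$ is $B'_{be}=-\nu_b\nu_eB_{be}$, including on the diagonal. The Hodge index theorem for $X'$ then shows that $B$ has at most one negative eigenvalue. So $B$ has rank at most two.

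By Lemma 2.5(a), every vertex has at least three different neighbors. So the part of the bipartition that contains $a$ has at least three vertices. Their divisors are pairwise orthogonal, and they are nonzero modulo the radical of $B$. In a nondegenerate space of dimension at most two, three pairwise orthogonal nonzero vectors are all isotropic. This proves the claim.

We now prove the lemma. By Lemma 4.3(c), all the $\iota_t$ with $t\in a$ act on $V_t/W_a$ by the same sign $\nu$. The desired identity is unchanged if we modify the $x_t$ by vectors of $W_a$. So we may assume $\iota_tx_t=\nu x_t$. We must then show that $w=\sum_t x_t$ satisfies $\iota_aw=\nu w$.

Write $\tau_a=\tau_\nu\oplus\tau_{-\nu}$ according to the eigenvalues of $\iota_a$. If $\tau_{-\nu}=0$, we are done. Otherwise let $\varphi$ be the sum of $\tau_\nu$ and any facet of $\tau_{-\nu}$. Then $\nu_a=-\nu$, while $\nu_b=\nu$ for the neighbors $b$ of $a$. So the claim applies.

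If the edge $t$ joins $a$ to $b$, then the eigenvector $x_t$ is congruent to $u_b/|\det(u_a,u_b)|$ modulo $U$. By (6),
$$w\equiv\sum_{b\ne a}B_{ab}u_b=-B_{aa}u_a=0\pmod U.$$
Since $\tau_{-\nu}$ is pointed, these subspaces $U$ intersect in the span of $\tau_\nu$. Hence $\iota_aw=\nu w$. ∎

## 5. Consequences for tropical implicitization

In this section we return to ordinary tropicalizations. Suppose that $H^1(\overline X,\mathbb Q)=0$, as happens when $X$ is rational. Then $H^1(X,\mathbb Z)$ is the group of units modulo constants. So $N$ is the cocharacter lattice of the intrinsic torus of $X$, and $\mathcal T_HX$ is the tropicalization in that torus.

We say that $X$ is *isogenous to a product* if some isogeny from its intrinsic torus to a product $\mathbb T_1\times\mathbb T_2$ maps $X$ onto $X_1\times X_2$, with both factors of positive dimension.

**Corollary 5.1.** *In the situation of Theorem 4.1, suppose that $H^1(\overline X,\mathbb Q)=0$ and that $X$ is not isogenous to a product. Then $\iota=\pm1$.*

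*Moreover, let $\mathbf f\colon X\to\mathbb T^n$ and $\mathbf f'\colon X'\to\mathbb T^n$ be morphisms that induce the same map on $N$. Suppose that they are generically finite of degrees $\delta,\delta'$ over the closures $Y,Y'$ of their images. Then*
$$\delta'\cdot\mathcal TY'=\delta\cdot\mathcal TY$$
*as weighted fans, up to the reflection $v\mapsto-v$. If $n=d+1$, the Newton polytopes of the two implicit equations, dilated by $\delta$ and $\delta'$, agree up to translation and this reflection.*

*Proof.* The meridians span $N_{\mathbb Q}$, so the two eigenspaces of $\iota$ define an isogeny from the intrinsic torus to a product $\mathbb T_+\times\mathbb T_-$. Let $X_\pm$ be the closures of the two projections of $X$. Their tropicalizations are the projections of $\mathcal T_HX$. By Theorem 4.1, these have dimensions $k$ and $d-k$ for some $k$.

The image of $X$ is closed and has dimension $d$, so it equals $X_+\times X_-$. By hypothesis, $k=0$ or $k=d$. Hence $\iota=\pm1$.

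The push-forward formula [ST, Theorem 3.12], or [Cu, Theorem 3.1], gives $\mathbf f_*(\mathcal T_HX)=\delta\cdot\mathcal TY$, and likewise for $X'$. Finally, the weighted tropicalization of a hypersurface determines its Newton polytope up to translation. ∎

**Example 5.2.** Let $X_0\subset\mathbb T$ be any schön variety. Let $f_1,\dots,f_n$ be Laurent polynomials with general coefficients, whose Newton polytopes $\mathcal P_i$ have a full-dimensional Minkowski sum. Embed
$$X=X_0\smallsetminus\{f_1\cdots f_n=0\}$$
in $\mathbb T\times\mathbb T^n$ as the graph of $\mathbf f=(f_1,\dots,f_n)$. Choose the fan of $X_0$ so that it refines the normal fans of the $\mathcal P_i$.

By Bertini's theorem, $X$ is schön. Its tropicalization has a fan structure whose rays are among the coordinate vectors $e_i$ and the vectors $(u,\operatorname{trop}(\mathbf f)(u))$, where $u$ is a ray for $X_0$. Refining this fan does not change the series in Lemma 2.4. So the extreme rays of all cells are among these vectors.

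Two of these vectors can be opposite only if some $u\ne0$ is constant on every $\mathcal P_i$, which we have excluded. The same condition prevents all the $f_i$ from being homogeneous under a one-parameter subgroup that preserves $X_0$. So $X$ has finite stabilizer, and Theorem 4.1 applies to it.

For $X_0=\mathbb T^d$, these are the generic parameterizations of [STY] and [Cu, Section 4], in any dimension. Combined with [LQ], the construction shows that every complex variety has a dense open subset to which Theorem 4.1 applies. $\diamond$

**Example 5.3.** Let $X=X'=(\mathbb P^1\smallsetminus\{0,1,\infty\})^2$ and $h(x,y)=(x,\bar y)$. The fan has no opposite rays, and $\iota$ has both eigenvalues. Consider the maps
$$\mathbf f=\big(xy,\ (1-x)(1-y)\big),\qquad \mathbf f'=\Big(\frac xy,\ \frac{1-x}{1-y}\Big).$$
Then $\mathbf f'\circ h$ is homotopic to $\mathbf f$, but $\delta=2$ and $\delta'=1$. So products must be excluded in Corollary 5.1. $\diamond$

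**Example 5.4.** A sphere with five punctures is homotopy equivalent to a general curve $a+x+y+(xy)^{-1}=0$, which has genus one and three punctures. The first has five cells and the second has three. So $h$ must be proper in Theorem 3.1. $\diamond$

We close with two questions that our methods leave open.

The first is whether Theorem 4.1 holds in the presence of antipodal walls. These occur, for instance, for general surfaces in $\mathbb T^3$ whose Newton polytope is a box. The hypothesis enters only through Lemma 4.2 and the choice of $c$ in Lemma 4.3(c). Without it, the lattices in Lemma 4.2 may be indefinite or degenerate, and such lattices can have many orthogonal bases.

The second is whether the results extend beyond schön varieties, as would be needed for all the non-generic parameterizations of [Cu]. The proof of Lemma 3.2 uses only a normal crossing boundary. However, a boundary curve can then be a branched cover of a subtorus, and the tori in Lemma 3.3 need no longer be independent.
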